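\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}

\title{Linear Independence of Polynomial Compositions\\ by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their study of neural network identifiability, Kohn, Marchetti, Massarenti and Mella showed that a generic polynomial $\sigma$ of large degree sends any $k$ distinct nonconstant polynomials of degree at most $m$ to linearly independent ones. We give a short proof using only Lagrange interpolation and the algebraic dependence of $r+1$ rational functions in $r$ variables. It handles equal and unequal degrees at once, lowers the required degree of $\sigma$, works over every infinite field, and covers the origin-passing variant. A separate short argument shows that degree $2k^2$ suffices in characteristic zero for every $m$. This gives an elementary proof of the two weak conjectures recently settled by Chang and Hendi.
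\end{abstract}

\section{Introduction}

The weights of a neural network are \emph{identifiable} when the function it computes determines them up to the evident symmetries. For multilayer perceptrons (MLPs), results of this kind go back to work on sigmoidal activations \cite{Sussmann,Fefferman}. Polynomial activations have been studied more recently, for MLPs \cite{Finkel,Craciun,KMMM} and for residual networks \cite{DMK}.

For MLPs, the question comes down to the linear independence of the neurons in a layer. Monomial activations are handled by a theorem of Newman and Slater \cite{NS}: in characteristic zero, the $r$-th powers of $k$ nonzero, pairwise nonproportional polynomials are linearly independent once $r$ is large in terms of $k$. Kohn, Marchetti, Massarenti and Mella proposed an analogue for generic activations over a field $\KK$ of characteristic zero.

\begin{conj}[{\cite[Conjecture 1.2]{KMMM}}]\label{conj:strong}
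If $r$ is large in terms of $k$, then all $\sigma$ in some nonempty Zariski open subset of $\KK[z]_{\le r}$ make $\sigma(p_1),\dots,\sigma(p_k)$ linearly independent whenever the polynomials $p_i$ are nonconstant and pairwise distinct.
\end{conj}

Their main theorem proves this for $p_i$ of degree at most $m$, with the threshold for $r$ and the open set depending on $m$. It has four forms. In the \emph{origin-passing} ones, $\sigma$ and all $p_i$ vanish at $0$. We reprove all four in Theorems~\ref{thm:main} and~\ref{thm:origin}, with the following thresholds.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Polynomials $p_i$ & In \cite{KMMM} & Threshold there & Threshold here\\
\hline
degree $m$ & Thm.~2.3 & $k^2(m+2)-1$ & $k^2(m+2)-1$\\
degree $\le m$ & Thm.~2.5 & $k^2(m+2)+m\binom k2$ & $k^2(m+2)-1$\\
origin-passing, degree $m$ & Thm.~3.4 & $k^2(m+1)$ & $k^2(m+1)$\\
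origin-passing, degree $\le m$ & Thm.~3.5 & $k^2(m+1)+(m-1)\binom k2$ & $k^2(m+1)$\\
\hline
\end{tabular}
\end{center}

The proof in \cite{KMMM} rests on two rank estimates for the map $\sigma\mapsto\sum_i\lambda_i\sigma(p_i)$. They come from expansions at infinity, the zeros of linear recurrences, and the order of vanishing of a Vandermonde determinant, and they are used to bound the dimension of an incidence variety. Our proof needs none of these steps. We interpolate $\sigma$ at the points $p_i(t_j)$, where $t_1,\dots,t_N$ are indeterminates. A linear relation makes $N$ of the interpolated values redundant. If the relation itself is described by $N-1$ parameters, then the $r+1$ coefficients of $\sigma$ are rational functions of only $r$ quantities, so they satisfy a polynomial equation.

We keep from \cite{KMMM} the strategy of counting the parameters of a relation. The other ingredients are familiar in other settings. Taking more samples than there are parameters is the principle behind the generic embedding and identification theorems of \cite{SYC,Sontag}, and \cite{SYC} combines it with polynomial interpolation. Deriving an equation for the coefficients of a polynomial that has a short description is a standard device in algebraic complexity \cite{Strassen}.

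The closest later work is by Chang and Hendi \cite{CH}. Using deformations of rational curves, a kernel bundle and Riemann--Roch, they obtain the threshold $(5k^2-9k+8)/2$ for $k\geq2$ and every $m$, even for rational functions $p_i$. This settles the weak conjectures \cite[Conjectures 2.6 and 3.2]{KMMM}. As a supplement, Theorems~\ref{thm:uniform} and~\ref{thm:uniformOrigin} give a short proof of those conjectures with the threshold $2k^2$, which is smaller than theirs exactly when $k\ge9$. The proof of the main theorem does not use this supplement. All our open sets depend on $m$, so we do not prove Conjecture~\ref{conj:strong}.

\section{Linear independence of polynomial compositions}

Throughout, $\KK$ is an infinite field and $k,m\ge1$ are integers.

\subsection{Reduction to one variable}\label{sec:reduction}

As noted in \cite[Section 2.1]{KMMM}, one variable is enough. Given pairwise distinct nonconstant $p_i\in\KK[x_1,\dots,x_n]$, choose $v\in\KK^n$ at which the top homogeneous parts of all $p_i$ and all $p_i-p_j$, $i\ne j$, are nonzero. The polynomials $p_i(tv)\in\KK[t]$ are pairwise distinct and have the same degrees and constant terms as the $p_i$. Any linear relation among the $\sigma(p_i)$ restricts to one among the $\sigma(p_i(tv))$. The theorems below therefore hold in any number of variables.

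\subsection{Polynomials of bounded degree}

\begin{thm}\label{thm:main}
Let $r\ge k^2(m+2)-1$. There is a nonempty Zariski open set $U\subseteq\KK[z]_{\le r}$ such that $\sigma(p_1),\dots,\sigma(p_k)$ are linearly independent whenever $\sigma\in U$ and $p_1,\dots,p_k\in\KK[t]_{\le m}$ are nonconstant and pairwise distinct.
\end{thm}

\begin{proof}
Put $N:=k(m+2)$ and $e:=r+1-kN\ge0$, and let $\FF:=\KK(t_1,\dots,t_N,s_1,\dots,s_e)$ be a field of rational functions. Call $\sigma=\sum_{h=0}^r a_hz^h\in\KK[z]$ \emph{bad} if the conclusion fails for some $p_1,\dots,p_k$. After renumbering the $p_i$, we then have
\begin{equation}\label{eq:relation}
\sigma(p_1)=\lambda_2\sigma(p_2)+\dots+\lambda_k\sigma(p_k),\qquad\lambda_i\in\KK.
\end{equation}
As interpolation nodes $\xi_0,\dots,\xi_r\in\FF$, take the $kN$ elements $p_i(t_j)$ together with $s_1,\dots,s_e$. The nodes are pairwise distinct, because the $p_i$ are distinct and because nonconstant polynomials in different indeterminates are never equal. Hence
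\begin{equation}\label{eq:lagrange}
\sigma(z)=\sum_{\nu=0}^r\sigma(\xi_\nu)\prod_{\mu\ne\nu}\frac{z-\xi_\mu}{\xi_\nu-\xi_\mu}.
\end{equation}
Let $y\in\FF^r$ be the vector that lists
\begin{itemize}
\item the coefficients of the $p_i$ and the scalars $\lambda_i$, which are $k(m+1)+k-1=N-1$ entries;
\item the values of $\sigma$ at the nodes other than $p_1(t_1),\dots,p_1(t_N)$, which are $r+1-N$ entries.
\end{itemize}
Each node $\xi_\nu$ is a polynomial in $y$ with coefficients in $\FF$. So is each value $\sigma(\xi_\nu)$, since the $N$ omitted values are obtained by setting $t=t_j$ in \eqref{eq:relation}. These polynomial expressions depend only on $k,m,r$. Substituting them into \eqref{eq:lagrange} gives rational functions $\phi_0,\dots,\phi_r\in\FF(Y_1,\dots,Y_r)$, \emph{the same for every bad $\sigma$}, such that
\[
(a_0,\dots,a_r)=(\phi_0(y),\dots,\phi_r(y)).
\]
Their denominators are products of differences of nodes, so they do not vanish at $y$.

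Any $r+1$ rational functions in $r$ variables are algebraically dependent. Thus $\Phi(\phi_0,\dots,\phi_r)=0$ for some nonzero polynomial $\Phi$ over $\FF$. Evaluating at $y$ shows that $\Phi(a_0,\dots,a_r)=0$ for every bad $\sigma$. Expand $\Phi$ in a $\KK$-basis of $\FF$, and let $\Phi_0$ be a nonzero component, which is a polynomial over $\KK$. Since the $a_h$ lie in $\KK$, it too vanishes at every bad $\sigma$. Take $U:=\{\Phi_0\ne0\}$, which is nonempty because $\KK$ is infinite.
\end{proof}

\begin{rmk}
An additive constant in \eqref{eq:relation} costs one more parameter. The same proof with $N:=k(m+2)+1$ therefore makes $1,\sigma(p_1),\dots,\sigma(p_k)$ linearly independent for $r\ge k^2(m+2)+k-1$. This is a bounded-degree form of the statement that \cite[Remark 4.3]{KMMM} proposes for networks with biases.
\end{rmk}

\subsection{A threshold independent of the degree}

To remove $m$ from the threshold, we differentiate a relation with respect to the coefficients of $\sigma$. This is the variational method of Clemens and Voisin \cite{Clemens,Voisin}, applied to the present problem by Chang and Hendi. Equation \eqref{eq:moments} below and products of the form $\prod_i(z-p_i)$ both appear in \cite{CH}. We replace their vector bundles and tangent fields by a count of polynomials of distinct degrees.

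\begin{thm}\label{thm:uniform}
If $\KK$ has characteristic zero, the conclusion of Theorem~\ref{thm:main} holds for all $r\ge2k^2$.
\end{thm}

\begin{proof}
Let $a=(a_0,\dots,a_r)$ be indeterminates, let $\Omega$ be an algebraic closure of $\KK(a)$, and put $\sigma:=\sum_ha_hz^h$. We first show that there is no nontrivial relation $\sum_i\lambda_i\sigma(p_i)=0$ with $\lambda_i\in\Omega$ and with pairwise distinct nonconstant $p_i\in\Omega[t]$.

Suppose there is one. Delete its zero terms, which can only lower $k$. Then renumber and rescale so that $p_1$ has the largest degree $d$ and $\lambda_1=1$. The $\Omega$-vector space
\[
E:=\sum_{i=2}^k\Omega[t]_{<kd}\,\sigma(p_i)+\sum_{i=1}^k\Omega[t]_{<(k+1)d}\,\sigma'(p_i)
\]
has $2k^2d$ generators of the form $t^l\sigma(p_i)$ or $t^l\sigma'(p_i)$. Differentiating the relation in $t$ gives $\sum_i\lambda_ip_i'\sigma'(p_i)=0$. As $p_1'\ne0$, the multiples of this identity by $1,t,\dots,t^{kd-1}$ are $kd$ independent relations among the generators. Hence $\dim E\le(2k^2-k)d$.

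For $1\le h\le r$, the derivation $\partial_h:=\partial/\partial a_h$ extends to $\Omega$, and then coefficientwise to $\Omega[t]$. Applied to the relation, it gives
\begin{equation}\label{eq:moments}
Q_h:=\sum_{i=1}^k\lambda_ip_i^h=-\sum_{i=2}^k(\partial_h\lambda_i)\,\sigma(p_i)-\sum_{i=1}^k\lambda_i(\partial_hp_i)\,\sigma'(p_i).
\end{equation}
Since $\deg\partial_hp_i\le d$, we get $\Omega[t]_{<kd}\,Q_h\subseteq E$. Write $\prod_{i=2}^k(z-p_i)=\sum_{j=0}^{k-1}c_jz^j$, where $c_j\in\Omega[t]$ has degree at most $(k-1)d$. This product vanishes at $z=p_2,\dots,p_k$, so
\[
t^lp_1^h\prod_{i=2}^k(p_1-p_i)=\sum_{j=0}^{k-1}t^lc_j\,Q_{h+j}\in E
\qquad(0\le l<d,\quad1\le h\le r-k+1).
\]
These $(r-k+1)d$ polynomials are nonzero and have distinct degrees. Thus $r-k+1\le2k^2-k$, which contradicts $r\ge2k^2$.

It remains to specialize $a$. Set $\lambda_1=1$, and regard $\lambda_2,\dots,\lambda_k$ and the coefficients of $k$ polynomials $p_i$ of degree at most $m$ as unknowns $Y$. Let $I\subseteq\KK[a,Y]$ be the ideal generated by the $t$-coefficients of $\sum_i\lambda_i\sigma(p_i)$, and put $G:=\prod_ip_i'\prod_{i<j}(p_i-p_j)$. We have shown that each $t$-coefficient $g$ of $G$ vanishes at every solution $Y$ of $I$ over $\Omega$. By Hilbert's Nullstellensatz, a power of $g$ lies in $I\cdot\KK(a)[Y]$. Clearing denominators gives a nonzero $\Phi\in\KK[a]$ and an integer $n\geq1$ with $\Phi g^n\in I$ for all these $g$. For an activation in $U:=\{\Phi\ne0\}$, any relation therefore forces $G=0$. This means that some $p_i$ is constant or two of them coincide.
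\end{proof}

\section{Origin-passing polynomials}

A superscript $0$ denotes the subspace of polynomials that vanish at the origin. Nonzero polynomials in this subspace are nonconstant.

\subsection{Polynomials of bounded degree}

The only new feature is that $0$ becomes an interpolation node.

\begin{thm}\label{thm:origin}
Let $r\ge k^2(m+1)$. There is a nonempty Zariski open set $U\subseteq\KK[z]^0_{\le r}$ such that $\sigma(p_1),\dots,\sigma(p_k)$ are linearly independent whenever $\sigma\in U$ and $p_1,\dots,p_k\in\KK[t]^0_{\le m}$ are nonzero and pairwise distinct.
\end{thm}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main} with $N:=k(m+1)$ and $e:=r-kN\ge0$, using the $r+1$ distinct nodes $0$, $p_i(t_j)$ and $s_1,\dots,s_e$. The vector $y$ now lists the $km$ coefficients of the $p_i$ in positive degree, the $k-1$ scalars $\lambda_i$, and the $r-N$ values of $\sigma$ at the nodes other than $0,p_1(t_1),\dots,p_1(t_N)$. It has $r-1$ entries. The omitted values are given by $\sigma(0)=0$ and by \eqref{eq:relation}. So \eqref{eq:lagrange} expresses the coefficients $a_1,\dots,a_r$ of every bad $\sigma$ as the values at $y$ of $r$ fixed rational functions in $r-1$ variables. An algebraic relation among these functions yields $U$ as before.
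\end{proof}

\subsection{A threshold independent of the degree}

\begin{thm}\label{thm:uniformOrigin}
If $\KK$ has characteristic zero, the conclusion of Theorem~\ref{thm:origin} holds for all $r\ge2k^2$.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:uniform} never differentiates with respect to $a_0$. It applies unchanged with $a_0=0$ and $a=(a_1,\dots,a_r)$.
\end{proof}

\section{Identifiability of polynomial MLPs}

For completeness, we derive the application to networks, using the terminology of \cite[Section 4]{KMMM}. Fix positive widths $d_0,\dots,d_L$ with $L\ge2$, and activations $\sigma_j\in\RR[z]^0_{\le r_j}$ for $0<j<L$, acting entrywise. Weights $\mathbf W=(W_1,\dots,W_L)$ with $W_j\in\RR^{d_j\times d_{j-1}}$ define the function
\[
f_{\mathbf W}:=W_L\circ\sigma_{L-1}\circ\dots\circ\sigma_1\circ W_1.
\]
The polynomials entering $\sigma_j$ are origin-passing and have degree at most $m_{j-1}:=r_1\cdots r_{j-1}$, where $m_0:=1$.

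\begin{defn}
The weights $\mathbf W$ form a \emph{subnetwork} if, for some $0<j<L$, the matrix $W_j$ has a zero row or two equal rows, or $W_{j+1}$ has a zero column. They are \emph{identifiable} if $f_{\mathbf V}=f_{\mathbf W}$ implies $V_j=P_jW_jP_{j-1}^\top$ for all $j$, where the $P_j$ are permutation matrices and $P_0,P_L$ are identities.
\end{defn}

The next statement appears in \cite[Remark 4.2]{KMMM} for growing degrees, and in \cite{CH} for $r_j\ge10d_j^2-9d_j+4$. The deduction follows that of \cite[Corollary 4.1]{KMMM}.

\begin{cor}\label{cor:mlp}
Suppose that $r_j\ge8d_j^2$ for $0<j<L$. There are nonempty Zariski open sets $U_j\subseteq\RR[z]^0_{\le r_j}$ such that, for $\sigma_j\in U_j$, the identifiable weights are exactly those that do not form a subnetwork.
\end{cor}

\begin{proof}
Take $U_j$ from Theorem~\ref{thm:uniformOrigin} with $k=2d_j$ and $m=m_{j-1}$. Its conclusion extends to several variables by Section~\ref{sec:reduction}, and to fewer than $2d_j$ polynomials by enlarging the collection.

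A subnetwork shares its function with infinitely many weights, so it is not identifiable. Indeed, a zero row of $W_j$ leaves the matching column of $W_{j+1}$ free, and vice versa. For two equal rows, only the sum of the matching columns matters.

Now suppose that $\mathbf W$ is not a subnetwork and that $f_{\mathbf V}=f_{\mathbf W}$. Put $p^{(1)}:=W_1x$ and $p^{(j+1)}:=W_{j+1}\sigma_j(p^{(j)})$, and define $q^{(j)}$ from $\mathbf V$ in the same way. For $j<L$, the rows of $W_j$ are nonzero and distinct. By induction on $j$, starting from the independent entries of $x$, the entries of $p^{(j)}$ are nonzero and distinct, and those of $\sigma_j(p^{(j)})$ are linearly independent.

We then descend from $q^{(L)}=p^{(L)}$. If $q^{(j+1)}=P_{j+1}p^{(j+1)}$ with $j\ge1$, then
\[
V_{j+1}\sigma_j(q^{(j)})=P_{j+1}W_{j+1}\sigma_j(p^{(j)}).
\]
The distinct nonzero polynomials among the entries of $p^{(j)}$ and $q^{(j)}$ have linearly independent images under $\sigma_j$. As $W_{j+1}$ has no zero column, every entry of $p^{(j)}$ must occur in $q^{(j)}$. Hence $q^{(j)}=P_jp^{(j)}$ for a permutation matrix $P_j$, and comparing coefficients gives $V_{j+1}P_j=P_{j+1}W_{j+1}$. Finally, $q^{(1)}=P_1p^{(1)}$ says that $V_1=P_1W_1$.
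\end{proof}

\begin{rmk}
We record three special cases.
\begin{itemize}
\item \emph{Growing degrees:} The growth condition in \cite[Remark 4.2]{KMMM} implies $r_j\ge4d_j^2(m_{j-1}+1)$. In that range, Theorem~\ref{thm:origin} already supplies the sets $U_j$.
\item \emph{One activation:} If all $r_j$ are equal, any $\sigma\in\bigcap_jU_j$ can be used in every layer.
\item \emph{Shallow networks:} For $L=2$, the bound $r_1\ge2d_1$ is enough. Here $p_i=b_it$ with distinct nonzero $b_i$, and the coefficient matrix $(a_hb_i^h)_{1\le h,i\le k}$ is invertible by Vandermonde whenever $a_1\cdots a_k\ne0$.
\end{itemize}
\end{rmk}

\section{Conclusion}

The bounded-degree theorem of \cite{KMMM} follows from a single use of Lagrange interpolation: an activation that admits a linear relation is determined by fewer parameters than it has coefficients. In characteristic zero, differentiating the relation removes the degree of the $p_i$ from the threshold, and so identifies deep MLPs with one generic activation. Both arguments produce a separate equation for the bad activations for each degree bound $m$. Conjecture~\ref{conj:strong} asks for one equation valid for all $m$, and to our knowledge it remains open.

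\end{document}
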